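# The high-dimensional Rayleigh statistic is almost a sum of independent variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutting, Paindaveine and Verdebout proved that the high-dimensional Rayleigh statistic is asymptotically normal under rotationally symmetric alternatives. They also proved a likelihood expansion that makes the Rayleigh test optimal against Fisher–von Mises–Langevin alternatives. We give short proofs of both theorems under the original hypotheses, with no restriction on how fast the dimension grows. Projecting each observation on a direction determined by its predecessors turns the statistic into a sum of independent real variables, up to an error controlled by a variance computation. The only limit theorem needed is Lyapunov's.

## 1. The theorems and their earlier proofs

Let $X_1,\dots,X_n$ be independent copies of a random unit vector $X\in\mathbb R^p$, with $p\ge2$. The dimension, the law of $X$ and all parameters may depend on $n$. Limits are taken as $n\to\infty$. The standardized Rayleigh statistic is
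$$R=\frac{\sqrt{2p}}{n}\sum_{i<k}X_i\cdot X_k .$$

Assume that $X$ is *rotationally symmetric* about a unit vector $\theta$, meaning that its law is invariant under all orthogonal maps fixing $\theta$. Write
$$X=(\mu+w)\theta+Y,\qquad \mu=E(X\cdot\theta),\qquad Y\perp\theta,$$
and put
$$a=Ew^2,\qquad b=E|Y|^2,\qquad \sigma^2=pa^2+2np\mu^2a+b^2,$$
$$\delta=\min\Big(\frac{pa^2}{b^2},\frac{a}{n\mu^2}\Big),\qquad K=\max\Big(\frac{Ew^4}{a^2},\frac{E|Y|^4}{b^2}\Big).$$

In the notation of Cutting, Paindaveine and Verdebout [1], $\mu=e_{n1}$, $a=\tilde e_{n2}$ and $b=f_{n2}$. Their condition (i) is $\delta\to0$. Their conditions (ii) and (iii) together are $K=o(n)$. As in [1], these ratios presuppose $a,b>0$, and we read $a/0$ as $\infty$.

The two principal results of [1] are the non-null limit law and the expansion that gives optimality.

**Theorem A** ([1, Theorem 5.1]). *If $p\to\infty$, $\delta\to0$ and $K=o(n)$, then*
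$$\frac{R-ER}{\sigma}\Rightarrow N(0,1).$$

For the second, let $\xi$ be one coordinate of a uniform unit vector in $\mathbb R^p$, and let $M(t)=Ee^{t\xi}$. The Fisher–von Mises–Langevin (FvML) law has density $e^{\kappa x\cdot\theta}/M(\kappa)$ with respect to the uniform law. Let $L$ be the likelihood ratio, FvML against uniform, of a maximal invariant of the sample under $SO(p)$.

**Theorem B** ([1, Theorem 4.2], there with remainder $o_P(1)$). *Let $p\to\infty$ and $\kappa=\tau p^{3/4}/\sqrt n$, where $\tau=\tau_n>0$ is bounded. Under uniformity, $R\Rightarrow N(0,1)$ and*
$$\log L=\frac{\tau^2}{\sqrt2}R-\frac{\tau^4}{4}+O_P\big(p^{-1/2}+n^{-1}\big).$$

### Earlier proofs

Theorem A is proved in [1, Appendix B] with the martingale central limit theorem. That appendix contains six lemmas. It splits the sum of conditional variances into five pieces, and it computes mixed fourth moments of inner products to check the Lindeberg condition. The uniform case is due to Paindaveine and Verdebout [2], also by martingales.

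Closely related is the central limit theorem for the squared length of an isotropic random walk with a fixed step-length law. Grundmann [3] proved it by the method of moments, and Kabluchko and Marynych [4] by martingales. There are also general approximation theorems for U-statistics with varying kernels, based on Stein's method [5] or on Lindeberg replacement [6]. Invoking them moves the work into a limit theorem for dependent sums. I know of no earlier proof of Theorem A that uses only the classical theorem for independent summands.

The proof of Theorem B in [1] is short, but it imports two results. One is the limit theorem of [2]. The other is a pair of Bessel function bounds from [7], which must then be expanded.

### What is new

The contribution is the proofs.

- Section 2 reduces Theorem A to Lyapunov's theorem. It uses no limit theorem for dependent variables and no mixed fourth moments of inner products.
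- Section 3 proves Theorem B from one inequality for a power series, derived in a few lines. Nothing is imported from [1], [2] or [7].
- Section 4, which the two proofs do not need, gives a convergence rate and a short verification that FvML laws always satisfy the hypotheses of Theorem A. It also treats the known-$\theta$ expansion of [1], which turns out to need a tail condition.

Two ingredients are classical. In an isotropic random walk, the angle between the next step and the current position is independent of the past; see Kingman [8]. The differential equation in Section 3 is a form of Bessel's equation.

We use Lyapunov's theorem in the following form. If in each row $Z_1,\dots,Z_n$ are independent and centred, $\sum EZ_k^2\to1$ and $\sum EZ_k^4\to0$, then $\sum Z_k\Rightarrow N(0,1)$. We also use the moments
$$E\xi^{2k}=\frac{1\cdot3\cdots(2k-1)}{p(p+2)\cdots(p+2k-2)}.\tag{1}$$
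They follow by writing a standard Gaussian vector as its length times an independent uniform direction.

## 2. Proof of Theorem A

Put $d=p-1$. For a unit vector $\nu\perp\theta$, let $\eta=Y\cdot\nu$. By rotational symmetry, **the law of $(w,\eta)$ does not depend on $\nu$**. Replacing $\nu$ by $-\nu$, and applying (1) in the $d$-dimensional space $\theta^\perp$, gives
$$E\eta=E(w\eta)=0,\qquad E\eta^2=\frac bd,\qquad E\eta^4\le\frac{3Kb^2}{d^2}.\tag{2}$$

Since $EX=\mu\theta$, we have $(R-ER)/\sigma=U/s$, where
$$U=\sum_{i<k}(X_i\cdot X_k-\mu^2),\qquad s^2=\frac{n^2\sigma^2}{2p}=\frac{n^2a^2}{2}+n^3\mu^2a+\frac{n^2b^2}{2p}.$$
In particular,
$$\tfrac12n^2a^2\le\delta s^2,\qquad n^3\mu^2a\le s^2,\qquad n^2b^2/d\le4s^2.\tag{3}$$

**Step 1: independent variables.** Define
$$W_k=\sum_{i<k}Y_i,\qquad \eta_k=Y_k\cdot\frac{W_k}{|W_k|}.$$
When $W_k=0$, use a fixed unit vector of $\theta^\perp$ in place of $W_k/|W_k|$.

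Given $X_1,\dots,X_{k-1}$, this direction is fixed, so $(w_k,\eta_k)$ has the law of $(w,\eta)$. Thus $(w_k,\eta_k)$ is independent of $X_1,\dots,X_{k-1}$, and these determine all the earlier pairs. Hence **the pairs $(w_k,\eta_k)$ are i.i.d.**

Now
$$X_i\cdot X_k-\mu^2=\mu(w_i+w_k)+w_iw_k+Y_i\cdot Y_k,\qquad \sum_{i=1}^{k-1}Y_i\cdot Y_k=|W_k|\eta_k .$$
Replacing $|W_k|$ by its root mean square $r_k=\sqrt{(k-1)b}$ gives the exact decomposition
$$U=\sum_{k=1}^n\underbrace{\big[(n-1)\mu w_k+r_k\eta_k\big]}_{Z_k}+\underbrace{\sum_{i<k}w_iw_k}_{A}+\underbrace{\sum_{k=1}^n(|W_k|-r_k)\eta_k}_{B}.$$
The $Z_k$ are independent and centred.

**Step 2: $A$ and $B$ are negligible.** The terms of $A$ are orthogonal, so by (3),
$$EA^2=\binom n2a^2\le\delta s^2.\tag{4}$$

For $B$, expand
$$|W_k|^2-r_k^2=\sum_{i<k}(|Y_i|^2-b)+2\sum_{i<j<k}Y_i\cdot Y_j .$$
All terms on the right are orthogonal, because the $Y_i$ are independent and symmetric. Also $E(Y_1\cdot Y_2)^2=b^2/d$ by (2). Hence, for $k\ge2$,
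$$E(|W_k|-r_k)^2\le\frac{E(|W_k|^2-r_k^2)^2}{r_k^2}\le b\Big(K+\frac{2n}{d}\Big).$$
For $k=1$ the left side is zero.

The terms of $B$ are orthogonal, because $\eta_k$ is centred and independent of $X_1,\dots,X_{k-1}$. So, by (2) and (3),
$$EB^2=\frac bd\sum_kE(|W_k|-r_k)^2\le4s^2\Big(\frac Kn+\frac2d\Big).\tag{5}$$
Thus $(A+B)/s\to0$ in $L^2$.

**Step 3: Lyapunov's conditions.** Using (2), and comparing term by term with $s^2$,
$$\sum_kEZ_k^2=n(n-1)^2\mu^2a+\frac{n(n-1)b^2}{2d}=s^2\Big(1+O\Big(\delta+\frac1n+\frac1p\Big)\Big).\tag{6}$$
Using $(x+y)^4\le8(x^4+y^4)$, then (2) and (3),
$$\sum_kEZ_k^4\le\frac{8K}{n}\Big[(n^3\mu^2a)^2+3\Big(\frac{n^2b^2}{d}\Big)^2\Big]\le392\,\frac Kn\,s^4.\tag{7}$$
Lyapunov's theorem gives $\sum Z_k/s\Rightarrow N(0,1)$. By Step 2, $U/s\Rightarrow N(0,1)$. ∎

**The null law.** Under uniformity, $\mu=0$, $a=1/p$ and $b=1-1/p$. By (1) and $|Y|\le1$, we have $K\le4$. Also $\delta\le4/p$ and $\sigma\to1$. Therefore $R\Rightarrow N(0,1)$ whenever $p\to\infty$.

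**Local power** ([1, Theorem 5.2]). In Theorem A, suppose also that $\mu=(\tau+o(1))n^{-1/2}p^{-1/4}$ for a fixed $\tau$, and that $pa\to1$. Then $b=1-a-\mu^2\to1$, so $\sigma\to1$. Moreover $ER=(n-1)\mu^2\sqrt{p/2}\to\tau^2/\sqrt2$. With $\Phi$ the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$, it follows that
$$P(R>z_\alpha)\to1-\Phi\big(z_\alpha-\tau^2/\sqrt2\big).$$

## 3. Proof of Theorem B

By (1), $M(t)=F(t^2/(2p))$, where
$$F(x)=\sum_{k\ge0}h_k\frac{x^k}{k!},\qquad h_0=1,\qquad h_k=\Big(1+\frac{2k}{p}\Big)h_{k+1}.$$

**Lemma.** *For all $x\ge0$,*
$$\log F(x)=x-\frac{x^2}{p}+\rho(x),\qquad\text{where}\quad 0\le\rho(x)\le\frac{3(x^2+x^3)}{p^2}.$$

*Proof.* The recursion for $h_k$ says that $F=F'+(2x/p)F''$. Therefore
$$\rho'=\frac{F'}{F}-1+\frac{2x}{p}=\frac{2x}{p}\cdot\frac{F-F''}{F}.$$
Adding the differential equation to its derivative gives
$$F-F''=\frac2p\big[(x+1)F''+xF'''\big].$$
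The $h_k$ are positive and nonincreasing, so $0\le F'''\le F''\le F$. Hence $0\le\rho'\le(8x^2+4x)/p^2$. Integrate from $\rho(0)=0$. ∎

The FvML probability of a rotation-invariant event does not depend on $\theta$. It is therefore unchanged if we average the density of the sample over a uniform $\theta$. The averaged density is itself invariant, so it equals $L$:
$$L=\frac{M\big(\kappa\,|\sum_iX_i|\big)}{M(\kappa)^n}.$$
Since $|\sum_iX_i|^2=n(1+R\sqrt{2/p})$, this reads $L=F(x_1)/F(x_0)^n$, with
$$x_0=\frac{\tau^2\sqrt p}{2n},\qquad x_1=\frac{\tau^2\sqrt p}{2}\Big(1+R\sqrt{2/p}\Big).$$
The lemma gives
$$\log L=\frac{\tau^2}{\sqrt2}R-\frac{\tau^4}{4}\Big(1+R\sqrt{2/p}\Big)^2+\frac{\tau^4}{4n}+\rho(x_1)-n\rho(x_0).\tag{8}$$

Under uniformity, $R\Rightarrow N(0,1)$ by Section 2, so $R=O_P(1)$. Thus $x_1=O_P(\sqrt p)$, while $nx_0=O(\sqrt p)$. By the lemma, both $\rho(x_1)$ and $n\rho(x_0)$ are $O_P(p^{-1/2})$. The square in (8) is $1+O_P(p^{-1/2})$, which proves the theorem. ∎

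**Optimality.** The ratio $L$ is an increasing function of $R$. Its value $c_n$ at $R=z_\alpha$ is bounded, by (8). Let $\phi^*=\mathbf 1\{R>z_\alpha\}$ be the Rayleigh test, and let $\phi$ be any invariant test. Then $(\phi-\phi^*)(L-c_n)\le0$, so
$$E_\kappa\phi-E_\kappa\phi^*\le c_n\,(E_0\phi-E_0\phi^*),$$
where $E_0$ refers to uniformity and $E_\kappa$ to the FvML law. Since $E_0\phi^*\to\alpha$, no invariant test of asymptotic level $\alpha$ is asymptotically more powerful than $\phi^*$.

## 4. Complements

### 4.1 A rate in Theorem A

**Proposition 1.** *Under the hypotheses of Theorem A, the Wasserstein-1 distance between the law of $(R-ER)/\sigma$ and $N(0,1)$ is $O(\sqrt\varepsilon)$, where $\varepsilon=\delta+K/n+1/p$.*

*Proof.* Let $v^2=\sum EZ_k^2$. For independent centred summands, the distance from the law of $\sum Z_k/v$ to $N(0,1)$ is at most $\sum E|Z_k|^3/v^3$, by [9]. By Cauchy–Schwarz, this is at most $(\sum EZ_k^4)^{1/2}/v^2$, which is $O(\sqrt\varepsilon)$ by (6) and (7). Replacing $v$ by $s$ costs $O(\varepsilon)$, by (6). Adding $(A+B)/s$ costs $O(\sqrt\varepsilon)$, by (4) and (5). ∎

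### 4.2 FvML laws always satisfy the hypotheses

The authors of [1] prove this in a supplement, using ratios of Bessel functions, and describe that proof as "very lengthy". Integration by parts gives a short one.

**Proposition 2.** *For every FvML law with $p\ge3$ and $\kappa>0$, we have $\delta\le p/(p-1)^2$, and $K$ is bounded by an absolute constant.*

*Proof.* The variable $u=X\cdot\theta$ has density proportional to $(1-t^2)^{d/2-1}e^{\kappa t}$ on $(-1,1)$. This density is log-concave. Every centred real variable $w$ with a log-concave density satisfies $Ew^4\le C(Ew^2)^2$ for an absolute constant $C$; see [10, Section 5]. This bounds the first ratio in $K$.

Put $V=|Y|^2=1-u^2$. Integration by parts gives, for any polynomial $g$,
$$E\big[Vg'(u)+(\kappa V-d\cdot u)\,g(u)\big]=0.$$
Let $\gamma=\operatorname{Cov}(u,V)$. The choices $g(t)=1$, $t-\mu$ and $1-t^2$ give, respectively,
$$\kappa b=\mu d,\qquad ad=b+\kappa\gamma,\qquad \kappa EV^2=(d+2)(\mu b+\gamma).$$
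The conditional mean of $u$ given $|u|$ is $|u|\tanh(\kappa|u|)$. It increases with $|u|$, while $V$ decreases, so $\gamma\le0$. Hence $a\le b/d$ and $EV^2\le(1+2/d)b^2$. These are the two remaining bounds. ∎

For FvML laws the rate in Proposition 1 is therefore $O(n^{-1/2}+p^{-1/2})$, uniformly in $\kappa$.

### 4.3 Known modal direction

Let $f:\mathbb R\to(0,\infty)$ be increasing and twice differentiable at $0$, with $f(0)=f'(0)=1$. Consider densities proportional to $f(\kappa x\cdot\theta)$, where now $\kappa=\tau\sqrt{p/n}$, the sequence $\tau$ is bounded, and $p\ge2$ is arbitrary. Put
$$T_i=\kappa X_i\cdot\theta,\qquad \Delta=\sqrt{p/n}\,\sum_iX_i\cdot\theta .$$
All expectations below are under uniformity. The log-likelihood ratio is
$$\Lambda=\sum_i\log f(T_i)-n\log Ef(T_1).$$
Theorem 3.1 of [1] states the following expansion without a tail condition. The exact condition is this.

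**Proposition 3.** *Under uniformity, $\Delta\Rightarrow N(0,1)$. The expansion $\Lambda=\tau\Delta-\tau^2/2+o_P(1)$ holds if and only if*
$$q_n:=nE\big[f(T_1)\mathbf 1\{T_1>1\}\big]\to0.$$

*Proof.* The first claim follows from (1) and Lyapunov's theorem.

Since $ET_1^2=\tau^2/n$ and $ET_1^4\le3\tau^4/n^2$, we have $\max_i|T_i|=o_P(1)$ and $\sum T_i^2=\tau^2+o_P(1)$. With $c=f''(0)$, Taylor's formula gives
$$\sum_i\log f(T_i)=\tau\Delta+(c-1)\tau^2/2+o_P(1).$$
The function $f$ is bounded on $(-\infty,1]$. So for each $\epsilon>0$ there is a $C$ such that, for all real $t$,
$$\big|f(t)\mathbf 1\{t\le1\}-1-t-ct^2/2\big|\le\epsilon t^2+Ct^4.$$
Hence $n(Ef(T_1)-1)=c\tau^2/2+q_n+o(1)$. It follows that $n\log Ef(T_1)=c\tau^2/2+o(1)$ if and only if $q_n\to0$. ∎

The condition holds if $\kappa$ is bounded, since $nP(T_1>1)\le3\tau^4/n$. It also holds if $f(t)\le Ce^{Ct}$ for $t>1$, as in the FvML case. Indeed, $F(x)\le e^x$ gives
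$$q_n\le Cne^{-\sqrt n}\,Ee^{(C+\sqrt n)T_1}=O(ne^{-\sqrt n}).$$

The condition can fail. Take $f(t)=e^{t+t^3}$ and $\tau=1$. For fixed $n$, we have $T_1\Rightarrow N(0,1/n)$ as $p\to\infty$, so $q_n\to\infty$ as $p\to\infty$ by Fatou's lemma. We may therefore choose $p=p_n$ so that $q_n\ge1$ for every $n$. This correction does not affect Theorems A and B.

## References

1. C. Cutting, D. Paindaveine and T. Verdebout, Testing uniformity on high-dimensional spheres against monotone rotationally symmetric alternatives. *Ann. Statist.* 45 (2017), 1024–1058. arXiv:1502.02120. Theorem numbers refer to the arXiv version.
2. D. Paindaveine and T. Verdebout, On high-dimensional sign tests. *Bernoulli* 22 (2016). arXiv:1311.3118.
3. W. Grundmann, Limit theorems for radial random walks on Euclidean spaces of high dimensions. arXiv:1210.7090.
4. Z. Kabluchko and A. Marynych, Random walks in the high-dimensional limit I: The Wiener spiral. arXiv:2211.08538.
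5. C. Döbler and G. Peccati, Quantitative CLTs for symmetric U-statistics using contractions. arXiv:1802.00394.
6. K. H. Huang, X. Liu, A. B. Duncan and A. Gandy, A high-dimensional convergence theorem for U-statistics with applications to kernel-based testing. *COLT* 2023. arXiv:2302.05686.
7. K. Hornik and B. Grün, movMF: An R package for fitting mixtures of von Mises–Fisher distributions. *J. Statist. Softw.* 58 (2014).
8. J. F. C. Kingman, Random walks with spherical symmetry. *Acta Math.* 109 (1963), 11–53.
9. L. Goldstein, Bounds on the constant in the mean central limit theorem. *Ann. Probab.* 38 (2010), 1672–1689.
10. L. Lovász and S. Vempala, The geometry of logconcave functions and sampling algorithms. *Random Structures Algorithms* 30 (2007), 307–358.
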